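\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cav}{Cav}
\DeclareMathOperator*{\argmax}{arg\,max}

\title[Equilibrium Payoffs without Feedback]{The Equilibrium Payoffs of Dynamic Cheap Talk without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

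\begin{abstract}
A sender reports on a Markov state to a receiver whose actions she never sees. For pseudo-renewal chains, Jain (2026) identified a subset of the uniform equilibrium payoffs and left their characterization open. We characterize the whole set for every stationary finite Markov chain. If the chain is irreducible and aperiodic, the set consists of the payoffs of stationary distributions over one-period persuasion problems indexed by a belief and a vector of promised utilities. No finite formula can replace this description. For every rational pseudo-renewal chain that has at least seven states and is not i.i.d., it is undecidable whether Jain's inclusion is strict, and no algorithm approximates either player's best equilibrium payoff.
\end{abstract}

\maketitle

\section{Introduction}

An adviser who never learns what her client does cannot reward or punish him. The client, however, hears everything she says and can keep statistics on it. How much communication can this one-sided monitoring sustain when the facts being reported are persistent?

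\citet{jain} studies this question in a sender-receiver game with a Markov state. The main theorem of that paper assumes a pseudo-renewal chain: in each period the state is either kept or redrawn from the invariant distribution $\mu$. It states that
\[
\Co\mathcal E(\mu)\subseteq\UU .
\]
Here $\UU$ is the set of uniform equilibrium payoffs, and $\mathcal E(\mu)$ is the set of equilibrium payoffs of a static model in which the sender's deviations cannot change the distribution of her messages. The inclusion is an equality for i.i.d.\ states and can be strict otherwise. The characterization of $\UU$ is left open.

Our main result (Theorem~\ref{th:main}) gives this characterization for every irreducible aperiodic chain and every finite message set. It uses two state variables: the receiver's belief and a \emph{promise}, which lists the sender's continuation value in each state up to a common constant. A payoff belongs to $\UU$ if and only if it is generated by a stationary distribution over beliefs and promises that satisfies one-period incentive constraints. Jain's theorem is the case of a constant promise. Theorem~\ref{th:general} extends the characterization to periodic and reducible chains.

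The intuition is that quotas on whole strings of messages work like history-dependent taxes. Once the number of times each string is used is fixed, so is the total tax, and the sender ranks her strategies in the same way whether or not it is collected. Taxes can shift her continuation value by any constant, but they cannot change its differences across states. The promise records those differences.

The characterization is an infinite-dimensional linear program, and one would prefer a finite formula like $\Co\mathcal E(\mu)$. Theorem~\ref{th:undecidable} shows that there is none, even for pseudo-renewal chains. With seven states and any positive rational persistence, no algorithm can distinguish games whose only equilibrium payoff is $(0,0)$ from games in which both players can get at least $1$.

We draw two further conclusions. A sender with state-independent preferences attains her long-run commitment value for every irreducible aperiodic chain (Proposition~\ref{prop:commitment}). And among these chains, the inclusion $\Co\mathcal E(\mu)\subseteq\UU$ holds for all payoff functions only if the chain is pseudo-renewal (Proposition~\ref{prop:renewal}).

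\medskip

\textbf{Related Literature}: The model is that of \citet{jain}. \citet{klr} study perfect Bayesian equilibria without feedback when states are i.i.d., and \citet{rsv} study Markov states when the sender observes actions. The static benchmark is close to the credible persuasion of \citet{linliu}, and its dual description by transfers goes back to \citet{rochet}. Markov states with full commitment are studied by \citet{rsv17}, \citet{ls} and \citet{shaiderman}.

Several of our tools are borrowed. Quotas are due to \citet{js}, and are used with Markov states by \citet{rsv}, \citet{et} and \citet{jain}. Fictitious state processes appear in \citet{rsv}. Vectors of promised utilities come from \citet{fp} and, together with beliefs, from \citet{ck}. \citet{htv} relate patient games with Markov types to undiscounted problems with transfers. \citet{rv} describe long-run values by invariant measures on beliefs. The treatment of permanent information in Theorem~\ref{th:general} is in the spirit of \citet{hart}.

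Theorem~\ref{th:undecidable} rests on a theorem of \citet{hooper} and on the standard simulation of Turing machines by piecewise affine maps; see \citet{bbkpt} and \citet{kari16}. Our contribution there is a game in which every informative stationary equilibrium must carry out the simulation.

\medskip

Section~\ref{sec:model} sets up the game and Section~\ref{sec:main} states the main results. Section~\ref{sec:discussion} examines the assumptions on the chain, and Section~\ref{sec:conclusion} concludes. Complete proofs are in Appendix~\ref{proofs}.

\section{Model}\label{sec:model}

The sets of states $\Omega$, messages $M$ and actions $A$ are finite and nonempty. The state follows a Markov chain with transition matrix $Q$, started from an invariant distribution $\mu$. In period $n$ the sender (she) learns $\omega_n$ and sends $m_n\in M$. The receiver (he) then takes $a_n\in A$. She sees only states and messages, and he sees only messages and his own actions. Under behavior strategies $(\sigma,\tau)$, player $i\in\{S,R\}$ gets
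\[
\gamma_i^\delta(\sigma,\tau)=\EE_{\sigma,\tau}\Big[(1-\delta)\sum_{n\ge1}\delta^{n-1}u_i(\omega_n,a_n)\Big].
\]
Both players have perfect recall, so we may describe strategies using private random variables. A profile is an $\epsilon$-equilibrium at $\delta$ if no deviation raises the deviator's payoff by more than $\epsilon$.

\begin{definition}
A vector $e\in\RR^2$ is a \textbf{uniform equilibrium payoff} if for each $\epsilon>0$ there is a profile that, for all $\delta$ close enough to $1$, is an $\epsilon$-equilibrium at $\delta$ with payoff within $\epsilon$ of $e$. The set of these vectors is $\UU$.
\end{definition}

Beliefs are row vectors and payoffs are column vectors. Thus $pQ$ is the belief one period after $p$, and $Qw$ is the expectation of $w\in\RR^\Omega$ one period ahead. For $\kappa\in\Delta(A)$, the vector $u_i(\kappa)$ has coordinates $\sum_a\kappa(a)u_i(\omega,a)$. We write $A^*(p)$ for the receiver's best responses at $p$, and $\|u\|=\max_{i,\omega,a}|u_i(\omega,a)|$.

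Except in Theorem~\ref{th:general}, the chain is irreducible and aperiodic. Such a chain is \textbf{pseudo-renewal} if, for some $\alpha\in[0,1)$,
\[
pQ=\alpha p+(1-\alpha)\mu\qquad\text{for all }p\in\Delta(\Omega).
\]
States are i.i.d.\ when $\alpha=0$.

\medskip

\textbf{Coupling:} We call two copies of the chain \emph{coupled} if they move independently until they meet and together afterwards. Let $T<\infty$ be the largest expected number of periods in which they differ, over all pairs of starting states. Put
\[
K=2\|u\|T,\qquad V=[0,K]^\Omega .
\]
Evaluating a stream of actions against one copy instead of the other changes a player's expected total payoff by at most $K$.

\section{Main Results}\label{sec:main}

We first define the benchmark and show that it describes $\UU$ exactly. We then show that it has no finite substitute.

\subsection{Persuasion with promises}

In the static model of \citet{jain}, the prior is split as $\mu=\sum_m\lambda_mp_m$ and the receiver answers message $m$ with $\kappa_m\in\Delta(A)$. Call $m$ \emph{used} if $\lambda_m>0$. In equilibrium, $\kappa_m$ is a best response to $p_m$ for each used $m$, and no other splitting of $\mu$ with weights $\lambda$ is better for the sender. The set of equilibrium payoffs, over all $\lambda\in\Delta(M)$, is $\mathcal E(\mu)$. By duality for transportation problems, the sender's condition holds if and only if some $\phi\in\RR^\Omega$ satisfies
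\begin{equation}\label{eq:static}
\Supp p_m\subseteq\argmax_{\omega}\,\big[u_S(\kappa_m)-\phi\big](\omega)\qquad\text{for every used }m .
\end{equation}

We add continuation values to this condition. A \textbf{stage} is a tuple
\[
z=\big(q,v,(\lambda_m,p_m,\kappa_m,w_m)_{m\in M}\big),\qquad \sum_m\lambda_mp_m=q,
\]
with $q,p_m\in\Delta(\Omega)$, $\lambda\in\Delta(M)$, $\kappa_m\in\Delta(A)$ and $v,w_m\in\RR^\Omega$. The period starts from the prior $q$ and the \textbf{promise} $v$. After message $m$, the next period starts from $(p_mQ,w_m)$. The payoff of the stage is $e_i(z)=\sum_m\lambda_m\,p_m\cdot u_i(\kappa_m)$. Let
\[
g_m=u_S(\kappa_m)+Qw_m-v,\qquad t_m=\max_\omega g_m(\omega).
\]
The stage is \textbf{incentive compatible} if, for every used $m$,
\begin{gather}
\Supp\kappa_m\subseteq A^*(p_m),\tag{R}\label{R}\\
\Supp p_m\subseteq\argmax_\omega g_m(\omega).\tag{S}\label{S}
\end{gather}
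To read \eqref{S}, suppose that message $m$ carries the tax $t_m$. In each state, no used message then gives the sender more than her promise, and those she sends give her exactly that. Taxes do not enter $e(z)$.

For a function $f$ of a belief and a promise, write
\[
\partial f(z)=\sum_m\lambda_mf(p_mQ,w_m)-f(q,v).
\]

\begin{definition}
A \textbf{stationary equilibrium} is a compactly supported probability distribution $\zeta$ over incentive compatible stages such that $\int\partial f\,d\zeta=0$ for every continuous $f$. Its payoff is $e(\zeta)=\int e(z)\,d\zeta$. The set of these payoffs is $\mathcal S$.
\end{definition}

Stationarity says that the belief and the promise have the same joint distribution in the next period as in the current one. In particular, the mean of $q$ is invariant, so it equals $\mu$. Babbling, with $q=\mu$, a fixed $a\in A^*(\mu)$ and the constant promise $\sum_{n\ge0}(Q^nu_S(a)-\mu\cdot u_S(a))$, is always a stationary equilibrium.

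\begin{example}
Example 2 of \citet{jain} exhibits a payoff in $\UU$ outside $\Co\mathcal E(\mu)$. There are two equally likely states and $\alpha=1/3$. Identify a belief with the probability of $\omega_2$, and a vector $v$ with its slope $v(\omega_2)-v(\omega_1)$. The receiver's best responses at beliefs $0,\frac13,\frac23,1$ give the sender payoffs of slope $1,-5,0,0$.

Give equal weight to four stages. At priors $\frac49$ and $\frac59$, with promise $0$, the sender reveals the state; the next promise is $-5$ after posterior $0$ and $0$ after posterior $1$. At $(q,v)=(\frac13,-5)$ and $(\frac23,0)$ she reveals nothing, and the next promise is $0$. This distribution is stationary. The slope of $g_m$ is $-\frac23$ after posterior $0$ and zero otherwise, so \eqref{S} holds. This stationary equilibrium yields the payoff in Jain's example.
\end{example}

\subsection{Uniform equilibrium payoffs}

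Let $Z$ be the set of incentive compatible stages whose promises all lie in $V$.

\begin{theorem}\label{th:main}
For every irreducible aperiodic chain and every finite message set,
\[
\UU=\mathcal S .
\]
Moreover:
\begin{enumerate}
\item every payoff in $\UU$ comes from a stationary equilibrium supported on $Z$;
\item $\UU$ contains every limit of payoffs of $\epsilon_k$-equilibria at $\delta_k$, where $\epsilon_k\to0$ and $\delta_k\to1$;
\item $\UU$ is compact and convex, and for every $\rho\in\RR^2$,
\begin{equation}\label{eq:dual}
\max_{e\in\UU}\rho\cdot e=\inf_f\,\max_{z\in Z}\big[\rho\cdot e(z)+\partial f(z)\big],
\end{equation}
where $f$ ranges over polynomials with rational coefficients.
\end{enumerate}
\end{theorem}

\textbf{Proof Sketch:} Given an approximate equilibrium, take as the promise the sender's best-reply value after each history of messages. A sender in one state can imitate a sender in another by simulating a coupled copy of the chain. Hence these values differ across states by at most $K$, whatever the discount factor. The discounted distribution of stages therefore lives on a fixed compact set, and its limits are stationary equilibria.

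Conversely, a stationary equilibrium is an average of finitely many $N$-period plans. Each plan is repeated many times, and the receiver puts a quota on each string of $N$ messages. The quotas fix the sum of the taxes, so \eqref{S} bounds the payoff of any deviation. A plan may start from a prior that the receiver does not hold. The sender then applies it to a fictitious state, drawn from that prior and coupled with the true one. This costs at most $K$ in $N$ periods.

\begin{remark}
The set $\UU$ is the same for all $M$ with $|M|\ge|\Omega|$. Indeed, fix all entries of a stage except the weights of its used messages. The bracket in \eqref{eq:dual} is affine in these weights, and the extreme points of $\{\lambda\ge0:\sum_m\lambda_mp_m=q\}$ have at most $|\Omega|$ positive coordinates.
\end{remark}

If $u_S$ does not depend on the state, \eqref{S} holds automatically with zero promises. Let $\Phi_\delta(q)$ be the sender's best payoff from the initial distribution $q$ when she commits to her strategy and the receiver responds myopically, breaking ties in her favor.

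\begin{proposition}\label{prop:commitment}
If $u_S$ is state-independent and $|M|\ge|\Omega|$, then
\[
\max_{e\in\UU}e_S=\lim_{\delta\to1}\Phi_\delta(\mu).
\]
\end{proposition}

The limit is the asymptotic value of Markovian persuasion \citep{ls}. For pseudo-renewal chains it is the static Bayesian persuasion payoff, which is the case obtained by \citet{jain}.

\subsection{Failure of finite characterizations}

For i.i.d.\ states, $\UU=\Co\mathcal E(\mu)$ is a semialgebraic set that can be computed from the data. Any persistence destroys this property.

A Turing machine is \emph{immortal} if it runs forever from some configuration, that is, from some internal state and some two-sided infinite tape. Otherwise it is \emph{mortal}. \citet{hooper} proved that no algorithm decides whether a given machine is immortal.

\begin{theorem}\label{th:undecidable}
Fix a pseudo-renewal chain with rational transition probabilities, $\alpha>0$ and $|\Omega|\ge7$, and fix $M$ with $|M|\ge2$. From any Turing machine one can compute an action set and rational payoffs such that $\mathcal E(\mu)=\{(0,0)\}$ and:
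\begin{enumerate}
\item if the machine is mortal, then $\UU=\{(0,0)\}$;
\item if it is immortal, then $\UU$ contains a vector with both coordinates at least $1$.
\end{enumerate}
Consequently, no algorithm decides whether $\UU=\Co\mathcal E(\mu)$, and no algorithm computes either player's highest payoff in $\UU$ to within $1/3$.
\end{theorem}

\textbf{Proof Sketch:} The game is zero-sum except for special actions, each of which is a best response at a single belief. This forces every $g_m$ to be constant, so that $v=u_S(\kappa_m)+\alpha w_m$ up to a constant. Once any information has been sent, Bayes plausibility requires two kinds of messages in every later period. The first kind forces the promise to be the code of a configuration. The second forces the next promise to be the code of the following configuration. An informative stationary equilibrium thus contains an infinite run.

\begin{remark}
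For rational data, \eqref{eq:dual} and Tarski's decision procedure give a computable sequence of upper bounds converging to each player's best payoff. By Theorem~\ref{th:undecidable}, no algorithm gives lower bounds converging to it in every game. So no algorithmically generated family of semialgebraic sets can always have closed convex hull $\UU$. This rules out, for instance, the exact equilibrium payoffs of the $N$-period versions of the static model. Remark~\ref{rem:infinite} gives an explicit game in which a positive payoff requires infinitely many promises.
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{On the pseudo-renewal assumption}

\citet{jain} shows that the equilibrium construction of that paper is available for all collections of posteriors only under pseudo-renewal. Theorem~\ref{th:main} yields the same statement for the conclusion itself.

\begin{proposition}\label{prop:renewal}
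Fix an irreducible aperiodic chain and $M$ with $|M|\ge2$. Then $\Co\mathcal E(\mu)\subseteq\UU$ for all action sets and payoff functions if and only if the chain is pseudo-renewal.
\end{proposition}

\subsection{Periodic and reducible chains}

Now let $Q$ be arbitrary and let $\mu$ be any invariant distribution. Delete the states of probability zero, so that all states are recurrent. Let $\Theta$ be the partition of $\Omega$ into the cyclic classes of the recurrent classes, and let $d$ be a common multiple of the periods. The class $\theta\in\Theta$ containing $\omega_1$ is the sender's \emph{type}. It determines the class $\theta_k$ that contains $\omega_n$ whenever $n\equiv k\pmod d$. Information about the type never decays, so quotas cannot discipline what the sender says about it.

For $b\in\Delta(\Theta)$, a \textbf{$b$-stationary equilibrium} is a compactly supported distribution $\zeta$ over pairs $(k,z)$ of a date $k\in\mathbb Z/d\mathbb Z$ and a stage, such that:
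\begin{itemize}
\item[(a)] $\int\big[\sum_m\lambda_mf(k+1,p_mQ,w_m)-f(k,q,v)\big]d\zeta=0$ for all continuous $f$;
\item[(b)] almost surely, each used $m$ satisfies \eqref{R} and $p_m(\theta_k)=b(\theta)$ for all $\theta$;
\item[(c)] almost surely, each used $m$ satisfies $\theta_k\cap\Supp p_m\subseteq\argmax_{\omega\in\theta_k}g_m(\omega)$ for all $\theta$.
\end{itemize}
Its value to type $\theta$ is
\[
J_\theta(\zeta)=\int\sum_m\lambda_m\max_{\omega\in\theta_k}g_m(\omega)\,d\zeta .
\]

\begin{theorem}\label{th:general}
Let the chain be arbitrary and $|M|\ge2$. Then $e\in\UU$ if and only if there are $G\in\RR^\Theta$ and finitely many weights $\eta_i>0$, beliefs $b_i\in\Delta(\Theta)$ and $b_i$-stationary equilibria $\zeta_i$ such that $e=\sum_i\eta_ie(\zeta_i)$ and, for all $\theta$ and $i$,
\[
\sum_j\eta_jb_j(\theta)=\mu(\theta),\qquad J_\theta(\zeta_i)\le G_\theta\ \text{ with equality if }b_i(\theta)>0 .
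\]
\end{theorem}

Every equilibrium payoff is thus obtained from one round of ordinary cheap talk about the type, followed by stationary play that reveals nothing more about it.

\section{Conclusion}\label{sec:conclusion}

Uniform equilibrium payoffs without feedback are described exactly by stationary distributions over beliefs and promises, preceded by one announcement when the sender has permanent information. For i.i.d.\ states promises play no role, and the description reduces to the static model. With persistence they can encode arbitrary computations.

We do not know whether the number seven in Theorem~\ref{th:undecidable} can be lowered. In particular, it remains open whether $\UU$ can be computed to any precision when there are two states.

\appendix

\section{Omitted Proofs}\label{proofs}

Define the regrets of a stage by
\[
r_R(z)=\sum_m\lambda_m\Big[\max_ap_m\cdot u_R(a)-p_m\cdot u_R(\kappa_m)\Big],\qquad
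r_S(z)=\sum_m\lambda_m\big[t_m-p_m\cdot g_m\big].
\]
They are continuous and nonnegative, and both vanish exactly on the incentive compatible stages. In particular, $Z$ is compact. We also use the following form of Carath\'eodory's theorem: if a bounded finite-dimensional random vector lies almost surely in a set, then its mean is a finite convex combination of points of that set.

\subsection{Proof of Theorem~\ref{th:main}}

\begin{lemma}\label{lem:necessity}
Every limit of payoffs of $\epsilon_k$-equilibria at $\delta_k$, with $\epsilon_k\to0$ and $\delta_k\to1$, is the payoff of a stationary equilibrium supported on $Z$.
\end{lemma}

\begin{proof}
Let $(\sigma,\tau)$ be an $\epsilon$-equilibrium at $\delta$, and write $h_n=(m_1,\dots,m_{n-1})$. For a nonempty string of messages $h$, let $\kappa(h)$ be the distribution under $\tau$ of the action that follows it. Actions affect neither states nor messages. So, under any strategy of the sender, $\kappa(h_{n+1})$ is the distribution of $a_n$ given all states and messages up to period $n$.

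Let $W(h)(\omega)$ be the highest expected discounted sum of payoffs, without the factor $1-\delta$, that the sender can obtain against $\tau$ after messages $h$ when the current state is $\omega$. Dynamic programming gives
\[
\tilde g_m(h):=u_S(\kappa(hm))+\delta QW(hm)-W(h)\le0 .
\]
In state $\omega$ she can simulate a coupled copy of the chain started at $\omega'$ and apply any continuation strategy to that copy. Hence $W(h)(\omega)\ge W(h)(\omega')-K$, and
\[
v(h):=W(h)-\min_\omega W(h)(\omega)\in V .
\]

For $h$ of positive probability, define a stage $z(h)$ as follows. The prior, the message probabilities and the posteriors are those induced by $\sigma$ after $h$, with arbitrary posteriors for unused messages. The other entries are $\kappa_m=\kappa(hm)$, $v=v(h)$ and $w_m=v(hm)$. For used $m$, the stage $z(hm)$ starts from $(p_mQ,w_m)$. Let $\zeta$ be the mixture of the distributions of $z(h_n)$ with weights $(1-\delta)\delta^{n-1}$. Then $e(\zeta)=\gamma^\delta(\sigma,\tau)$.

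\textbf{Stationarity.} Let $f$ be continuous on $\Delta(\Omega)\times V$, and let $f_n$ be its expectation at the prior and promise of $z(h_n)$. Summation by parts gives
\[
\Big|\int\partial f\,d\zeta\Big|=(1-\delta)\Big|\sum_n\delta^{n-1}(f_{n+1}-f_n)\Big|\le2(1-\delta)\|f\|_\infty .
\]

\textbf{Receiver.} His gain from switching to myopic best responses is $\int r_R\,d\zeta$, so this integral is at most $\epsilon$.

\textbf{Sender.} Her best-reply payoff is $(1-\delta)\mu\cdot W(\emptyset)$. Telescoping gives
\[
(1-\delta)\sum_n\delta^{n-1}\EE\big[\tilde g_{m_n}(h_n)(\omega_n)\big]=\gamma_S^\delta(\sigma,\tau)-(1-\delta)\mu\cdot W(\emptyset)\ge-\epsilon .
\]
The vector $g_m$ differs from $\tilde g_m+(1-\delta)Qw_m$ by a constant. Since $\tilde g_m\le0$ and $w_m\in V$, we have $t_m-p_m\cdot g_m\le-p_m\cdot\tilde g_m+(1-\delta)K$. Thus $\int r_S\,d\zeta\le\epsilon+(1-\delta)K$.

The stages with promises in $V$ form a compact set. Along the given sequence, any weak limit point of the measures $\zeta$ is stationary, has zero regrets and has the limiting payoff.
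\end{proof}

\begin{lemma}\label{lem:sufficiency}
$\mathcal S\subseteq\UU$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a stationary equilibrium with payoff $e$, and let $B$ bound the sup norm of the promises on its support. Fix $N\ge1$.

\textbf{Plans.} A \emph{plan} assigns a stage $z(\emptyset)\in\Supp\zeta$ to the empty string. Recursively, if $h$ has length less than $N-1$ and $m$ is used in $z(h)$, it assigns to $hm$ a stage of $\Supp\zeta$ that starts from $(p_mQ,w_m)$. The \emph{leaves} are the strings of $N$ successively used messages. For a leaf $l$, let $P(l)>0$ be the product of the weights $\lambda_m$ along it, and let $t(l)$ be the sum of the taxes $t_m$ along it.

In the \emph{reference play} of a plan, a chain $(\xi_n)$ with transition matrix $Q$ starts from the prior of $z(\emptyset)$. After $h$, message $m$ is sent with probability $\lambda_mp_m(\xi_n)/q(\xi_n)$ and is answered by $\kappa_m$, all read from $z(h)$. By induction and Bayes' rule, $\xi_n$ has distribution $p_m$ given the messages $hm$, and the leaf has distribution $P$. The payoff of the plan is the expected average payoff over these $N$ periods.

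Draw a plan at random: draw $z(\emptyset)$ from $\zeta$, and each $z(hm)$ from $\zeta$ conditioned on the starting point $(p_mQ,w_m)$. By stationarity and induction, these conditional distributions are almost surely well defined, and the stage reached in each period of the reference play has distribution $\zeta$. The random plan therefore has mean payoff $e$. Hence there are finitely many plans $j$, with payoffs $e^j$, and weights $\beta_j>0$ summing to one, such that $e=\sum_j\beta_je^j$.

\textbf{A bound for one block.} Suppose that during $N$ periods of the game the receiver follows a plan along a leaf $l$, whose $n$th letter is determined by the history up to period $n$. Let $v_n$ be the promise in period $n$, so that $v_{n+1}=w_m$ if the $n$th letter is $m$. By the definition of $t_m$,
\begin{equation}\label{eq:onestep}
u_S(\kappa_m)(\omega_n)\le t_m+v_n(\omega_n)-(Qv_{n+1})(\omega_n).
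\end{equation}
Since $v_{n+1}$ is known before $\omega_{n+1}$ is drawn, $\EE[(Qv_{n+1})(\omega_n)]=\EE[v_{n+1}(\omega_{n+1})]$. Summing,
\begin{equation}\label{eq:upper}
\EE\sum_{n=1}^Nu_S(\omega_n,a_n)\le\EE\,t(l)+2B .
\end{equation}
In the reference play, \eqref{S} makes \eqref{eq:onestep} an equality, with $\xi_n$ in place of $\omega_n$. So
\begin{equation}\label{eq:lower}
\sum_lP_j(l)t_j(l)\le Ne_S^j+2B .
\end{equation}

\textbf{Receiver's strategy.} For large $H$, choose integer quotas $n_j(l)$, one for each leaf of each plan, that sum to $H$ and satisfy $n_j(l)/H\to\beta_jP_j(l)$. Play is divided into \emph{cycles} of $H$ blocks of $N$ periods. In each cycle, $H_j=\sum_ln_j(l)$ predetermined blocks are assigned to plan $j$. Quotas are reset between cycles.

Within a block the receiver builds a \emph{record}. He appends the message just sent if the result is a prefix of a leaf of the current plan with unused quota. Otherwise he appends the first message that has this property. He acts as the plan prescribes for the record. At the end of the block he charges one unit to the recorded leaf. Whatever the sender does, leaf $l$ of plan $j$ is recorded exactly $n_j(l)$ times per cycle.

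\textbf{Sender's strategy.} At the start of a block she draws $\xi_1$ from the initial prior of the plan, independently of everything else. She lets $(\xi_n)$ evolve coupled with the true chain, and sends messages as in the reference play. Given the past and the true state at the start of the block, the fictitious states and the messages have their reference distribution. In particular, the leaves sent are independent across blocks, with distributions $P_j$.

Below, payoffs are expected averages over any one cycle, and $o(1)$ tends to zero as $H\to\infty$, uniformly over cycles and deviations.

\textbf{Payoffs.} Fix $\epsilon'>0$. By the law of large numbers, with probability tending to one, every leaf $l$ is sent fewer than $n_j(l)$ times in the first $(1-\epsilon')H_j$ blocks of plan $j$. In that event the record equals the messages in all those blocks. So the expected fraction of blocks in which they differ is $o(1)$. Replacing fictitious states by true ones changes the total payoff of a block by at most $K$. The payoff is therefore within $K/N+o(1)$ of $e$.

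\textbf{Receiver's deviations.} Given all messages so far, $\xi_n$ has the posterior specified by the plan. By \eqref{R}, no strategy earns more than $Ne_R^j$ against the fictitious states in a block of plan $j$. Every deviation thus yields at most $e_R+K/N+o(1)$.

\textbf{Sender's deviations.} Apply \eqref{eq:upper} to the record in each block, and then use \eqref{eq:lower}. Every deviation yields at most
\[
\frac1{NH}\sum_{j,l}n_j(l)t_j(l)+\frac{2B}N\le e_S+\frac{4B}N+o(1).
\]

Choose $N$ and then $H$ large. The discounted payoff is a weighted average of the normalized discounted payoffs of the cycles. As $\delta\to1$, each of these approaches the plain average over its cycle, uniformly over plays. The same profile is therefore an $\epsilon$-equilibrium, with payoff within $\epsilon$ of $e$, for all $\delta$ close to $1$.
\end{proof}

The two lemmas give $\UU=\mathcal S$ and statements (1) and (2). The stationary distributions on $Z$ form a weakly compact convex set, so $\UU$ is compact and convex. For $\zeta\in\Delta(Z)$, the infimum of $\int\partial f\,d\zeta$ over continuous $f$ is $0$ if $\zeta$ is stationary and $-\infty$ otherwise. Hence
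\[
\max_{e\in\UU}\rho\cdot e=\max_{\zeta\in\Delta(Z)}\,\inf_f\int(\rho\cdot e+\partial f)\,d\zeta .
\]
The integral is continuous and affine in each of $\zeta$ and $f$, and $\Delta(Z)$ is compact. The minimax theorem gives \eqref{eq:dual} with continuous $f$. Rational polynomials suffice by the Stone--Weierstrass theorem.\qed

\subsection{Proof of Proposition~\ref{prop:commitment}}

Take a nearly optimal commitment strategy at $\delta$ and form $\zeta$ as in Lemma~\ref{lem:necessity}, but with all promises zero. Both regrets vanish, and limit points as $\delta\to1$ are stationary. Hence $\limsup_\delta\Phi_\delta(\mu)\le\max_{\UU}e_S$.

Conversely, let $\hat u_S(p)=\max_{a\in A^*(p)}p\cdot u_S(a)$. When $|M|\ge|\Omega|$, the dynamic programming equation of Markovian persuasion reads $\Phi_\delta=\Cav[(1-\delta)\hat u_S+\delta\Phi_\delta(\cdot\,Q)]$, where $\Cav$ is the concave envelope \citep{rsv17,shaiderman}. So every incentive compatible stage satisfies
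\[
\Phi_\delta(q)\ge(1-\delta)e_S(z)+\delta\sum_m\lambda_m\Phi_\delta(p_mQ).
\]
Integrating against a stationary equilibrium and using concavity gives $e_S(\zeta)\le\int\Phi_\delta(q)\,d\zeta\le\Phi_\delta(\mu)$ for every $\delta$.\qed

\subsection{Proof of Proposition~\ref{prop:renewal}}\label{app:renewal}

The following construction is also used for Theorem~\ref{th:undecidable}. Let $\Pi\subset\Delta(\Omega)$ be a finite set containing $\mu$ and at least one other belief. Let $\epsilon_0$ be the least sup-norm distance between two of its points. For $\pi\in\Pi$, the function
\[
\ell_\pi(p)=\|p-\mu\|_2^2-\|p-\pi\|_2^2
\]
is affine. Give the receiver \emph{default actions} with expected payoffs $\ell_\pi(p)\pm\epsilon_0(p(\omega)-\pi(\omega))$, one for each $\pi\in\Pi$, each $\omega$ and each sign. For $\pi\ne\mu$, a \emph{$\pi$-special action} is an action that gives him $\ell_\pi(p)$.

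\begin{lemma}\label{lem:special}
Suppose $A$ consists of the default actions and some special actions, and let $F(p)=\max_ap\cdot u_R(a)$. A $\pi$-special action is a best response at $\pi$ and at no other belief. Moreover, $F(\pi)=\|\pi-\mu\|_2^2$ on $\Pi$, $F(p)>0$ for $p\ne\mu$, and $|u_R|\le3$.
\end{lemma}

\begin{proof}
We have $F(p)=\max_{\pi\in\Pi}[\ell_\pi(p)+\epsilon_0\|p-\pi\|_\infty]$. So $F(p)>\ell_\pi(p)$ for $p\ne\pi$, and in particular $F(p)>\ell_\mu(p)=0$ for $p\neq\mu$. For $p,\pi\in\Pi$ we have $\epsilon_0\|p-\pi\|_\infty\le\|p-\pi\|_2^2$, so $F(p)=\|p-\mu\|_2^2=\ell_p(p)$. Finally, $|\ell_\pi|\le2$ and $\epsilon_0\le1$.
\end{proof}

Suppose first that the chain is pseudo-renewal. This direction is Jain's theorem, and we derive it with the belief dynamics of that paper. Take a static equilibrium and $\phi$ as in \eqref{eq:static}. Set all promises equal to $\phi/(1-\alpha)$, so that $Qw_m-v=-\phi$ up to a constant. With probability $\lambda_k$, play the stage with prior $p_kQ$, the static posteriors and responses, and weights $\alpha\one_{\{m=k\}}+(1-\alpha)\lambda_m$. This is a stationary equilibrium with the static payoff. Since $\UU$ is convex, $\Co\mathcal E(\mu)\subseteq\UU$.

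Conversely, assume that the inclusion always holds and that $|\Omega|\ge2$. Fix $p\ne\mu$ and let $p'=\mu-s(p-\mu)$ for small $s>0$. Apply Lemma~\ref{lem:special} to $\Pi=\{\mu,p,p'\}$, with one special action for each of $p$ and $p'$. Let the sender get $1$ from special actions and $0$ from default actions. Splitting $\mu$ into $p$ and $p'$ gives a static equilibrium in which she gets $1$.

By Theorem~\ref{th:main}, she also gets $1$ in some stationary equilibrium. Its used posteriors lie almost surely in $\{p,p'\}$ and have mean $\mu$, so $p$ occurs with positive probability. Then $pQ$ is a prior with positive probability, and therefore lies in the segment $[p,p']$. Letting $s\to0$ gives $pQ\in[p,\mu]$.

We finish as in \citet[Proposition 3]{jain}. Every nonzero vector with zero sum is a left eigenvector of $Q$ with eigenvalue in $[0,1]$. By linearity, these eigenvalues have a common value $\alpha$. Irreducibility gives $\alpha<1$.\qed

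\subsection{Proof of Theorem~\ref{th:undecidable}}

A \emph{polyhedral relation} is a finite union $R=\bigcup_jR_j$ of nonempty rational polytopes in $X\times X$, where $X\subset\RR^2$ is a rational rectangle. An \emph{infinite path} is a sequence $(x_k)_{k\ge0}$ with $(x_k,x_{k+1})\in R$ for all $k$. The next lemma is the standard encoding, included for completeness.

\begin{lemma}\label{lem:machine}
From a Turing machine one can compute a polyhedral relation that has an infinite path if and only if the machine is immortal.
\end{lemma}

\begin{proof}
Number the internal states by integers and the symbols by $0,\dots,k-1$. The maps $\psi_a(t)=(2a+t)/(2k)$ send $[0,1]$ injectively onto disjoint subintervals of $[0,1]$. Code a sequence $a_1a_2\dots$ by $\lim_n\psi_{a_1}\circ\dots\circ\psi_{a_n}(0)$. Code a configuration by $(l,2\iota+r)$, where $\iota$ is the internal state, $l$ codes the tape to the left of the head, read outwards, and $r$ codes the rest.

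Consider an instruction that, in state $\iota$ reading $a$, writes $a'$ and enters $\iota'$. If it moves right, put in $R$ the pairs
\[
\big((l,\,2\iota+\psi_a(r)),\ (\psi_{a'}(l),\,2\iota'+r)\big),\qquad l,r\in[0,1].
\]
If it moves left, put in $R$, for each symbol $c$, the pairs
\[
\big((\psi_c(l),\,2\iota+\psi_a(r)),\ (l,\,2\iota'+\psi_c(\psi_{a'}(r)))\big),\qquad l,r\in[0,1].
\]
An infinite run gives an infinite path.

Conversely, an infinite path gives a sequence of instructions. Their internal states match, since the intervals $[2\iota,2\iota+1]$ are disjoint. Regard each half of the tape as a stack, where applying $\psi_a$ pushes $a$ and inverting it pops $a$. The maps are injective with disjoint ranges, so a pop that undoes an earlier push returns the symbol pushed. The other pops specify part of an initial tape. Complete that tape arbitrarily. The machine then executes the given instructions and never halts.
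\end{proof}

Fix a polyhedral relation $R$. We build a game in which case (2) of the theorem holds if $R$ has an infinite path, and case (1) holds otherwise.

\textbf{The game.} Number the states $1,2,\dots$. For $v\in\RR^\Omega$, let
\[
[v]=\big(v(3)-v(1),\dots,v(7)-v(1)\big)\in\RR\times\RR^2\times\RR^2 .
\]
We call the three components the \emph{label} and the two \emph{registers}. Pseudo-renewal gives $[Qv]=\alpha[v]$. Put $C=1/(1-\alpha)$ and $L=9C^2$. For $x\in X$, let
\[
c_0(x)=(L,x,0),\qquad c_1(x)=(L+1,0,x).
\]
For $i\in\{0,1\}$ and each $j$, define the \emph{stay} and \emph{move} polytopes
\[
D_i=(1-\alpha)c_i(X),\qquad D_{ij}=\{c_i(x)-\alpha c_{1-i}(x'):(x,x')\in R_j\}.
\]
Their labels are $(1-\alpha)(L+i)$ for $D_i$, $(1-\alpha)L-\alpha$ for $D_{0j}$, and $(1-\alpha)L+1$ for $D_{1j}$. All lie within $1$ of $(1-\alpha)L=9C$.

Let $s=\min_\omega\mu(\omega)$. Assign distinct rational numbers $y_D$ to these polytopes, positive for stay polytopes and negative for move polytopes, with
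\[
\alpha s<|y_D|\le s .
\]
Let $\pi_D=\mu+y_D(\one_1-\one_2)$, where $\one_\omega$ is the unit mass at $\omega$. Apply Lemma~\ref{lem:special} to the set $\Pi$ formed by $\mu$ and the $\pi_D$.

On default actions, set $u_S=-u_R$. For each vertex of each $D$, add a $\pi_D$-special action $a$. Its vector $u_S(a)$ is defined by three requirements: $[u_S(a)]$ is that vertex, $u_S(a)$ is constant on the states outside $\{3,\dots,7\}$, and $\mu\cdot u_S(a)=1$. Since $u_S(1,a)=u_S(2,a)$, we also have $\pi_D\cdot u_S(a)=1$.

In Steps 1--3, $\zeta$ is any stationary equilibrium of this game.

\textbf{Step 1: all of the sender's constraints bind.} Stationarity with $f(q,v)=(q-\mu)\cdot v$, together with $\mu Q=\mu$, gives
\begin{equation}\label{eq:tight}
\int\sum_m\lambda_m(p_m-\mu)\cdot g_m\,d\zeta=\int\sum_m\lambda_m(p_m-\mu)\cdot u_S(\kappa_m)\,d\zeta .
\end{equation}
For used $m$, \eqref{S} gives $(p_m-\mu)\cdot g_m\ge0$. As $\mu$ has full support, equality requires $g_m$ to be constant. On the right-hand side, a special action $a\in A^*(p)$ has $(p-\mu)\cdot u_S(a)=0$. A default action $a\in A^*(p)$ has
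\[
(p-\mu)\cdot u_S(a)=-F(p)+\mu\cdot u_R(a)\le-F(p)\le0,
\]
and $F(p)>0$ unless $p=\mu$.

The two integrands in \eqref{eq:tight} are continuous and have opposite signs, so both vanish on $\Supp\zeta$. Hence every used message of every stage in $\Supp\zeta$ satisfies
\begin{equation}\label{eq:keep}
[v]=[u_S(\kappa_m)]+\alpha[w_m],
\end{equation}
and is of one of two kinds. Either $p_m=\mu$ and $\kappa_m$ uses only default actions, in which case the label of $[u_S(\kappa_m)]$ is at most $6$. Or $p_m=\pi_D$ for some $D$ and $\kappa_m$ uses only special actions, in which case $[u_S(\kappa_m)]\in D$. In the second case we call $m$ a stay or a move message, according to $D$.

\textbf{Step 2: after any information, stay and move messages are both used.} Let $\Gamma$ be the projection of $\Supp\zeta$ on $(q,v)$. It is compact. Stationarity, applied to the distance to $\Gamma$, shows that every used message of every stage in $\Supp\zeta$ leads to a point of $\Gamma$. Stationarity also shows that every prior in $\Gamma$ lies in the finite set $\{\pi Q:\pi\in\Pi\}$.

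Let $\Gamma^*$ be the part of $\Gamma$ where $q\ne\mu$, and suppose it is nonempty. Since $\alpha>0$, stay and move messages lead to $\Gamma^*$. Taking suprema in \eqref{eq:keep}, the label of $[v]$ is at most $L+C$ on $\Gamma$. A stage that starts in $\Gamma^*$ uses some posterior other than $\mu$. Taking infima, the label is therefore at least $L-C$ on $\Gamma^*$.

If such a stage also used the posterior $\mu$, we would have $L-C\le6+\alpha(L+C)$. This means $9C\le6+(1+\alpha)C$, which is false since $C>1$. So it uses only stay and move messages. Its prior satisfies $|q(1)-\mu(1)|\le\alpha s<|y_D|$ for all $D$. Bayes plausibility then forces it to use both kinds.

\textbf{Step 3: the promises contain an infinite path.} For a point of $\Gamma^*$, write its label as $L+b$. Write $L+b'$ for the label after a used message. By \eqref{eq:keep},
\[
b=(1-\alpha)i+\alpha b'\ \text{ for }D_i,\qquad b=-\alpha+\alpha b'\ \text{ for }D_{0j},\qquad b=1+\alpha b'\ \text{ for }D_{1j}.
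\]
A stay message is used at every point of $\Gamma^*$ and labels are bounded, so $b\in[0,1]$ throughout $\Gamma^*$. A move message is also used, and it gives $b\le0$ or $b\ge1$. Thus $b\in\{0,1\}$ throughout $\Gamma^*$. The three equations now show that a stay message has $i=b=b'$, and a move message has $i=b$ and $b'=1-b$.

Following stay messages forever, \eqref{eq:keep} gives $[v]=(1-\alpha)\sum_{n\ge0}\alpha^nc_b(x^n)$ for some points $x^n\in X$. Since $X$ is convex and compact, $[v]=c_b(x)$ for some $x\in X$. This holds at every point of $\Gamma^*$. A move message therefore leads from $c_b(x)$ to some $c_{1-b}(x')$, and \eqref{eq:keep} gives
\[
c_b(x)-\alpha c_{1-b}(x')\in D_{bj}\quad\text{for some }j .
\]
One register of the left-hand side is $x$ and the other is $-\alpha x'$. Hence $(x,x')\in R_j$. Following move messages forever produces an infinite path.

If $R$ has no infinite path, $\Gamma^*$ is therefore empty. Every used posterior is then $\mu$, the receiver gets $F(\mu)=0$, and so does the sender. By Theorem~\ref{th:main}, $\UU=\{(0,0)\}$.

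For any $R$, Section~\ref{app:renewal} turns a static equilibrium into a stationary equilibrium with a constant promise. A move message changes the label, so this equilibrium has $\Gamma^*=\emptyset$. Thus $\mathcal E(\mu)=\{(0,0)\}$.

\textbf{Step 4: an infinite path gives an informative equilibrium.} Let $(x_k)$ be an infinite path. Let $v_k$ vanish outside $\{3,\dots,7\}$ and satisfy $[v_k]=c_i(x_k)$, where $i$ is the parity of $k$. For $q=\mu+y(\one_1-\one_2)$ with $|y|\le\alpha s$, define a stage that starts from $(q,v_k)$ and uses two messages:
\begin{itemize}
\item the first has posterior $\pi_{D_i}$, next promise $v_k$, and a mixture of special actions with $[u_S(\kappa)]=(1-\alpha)[v_k]$;
\item the second has posterior $\pi_{D_{ij}}$, where $(x_k,x_{k+1})\in R_j$, next promise $v_{k+1}$, and a mixture of special actions with $[u_S(\kappa)]=[v_k]-\alpha[v_{k+1}]$.
\end{itemize}
The prior lies between the two posteriors, which determines the weights. Condition \eqref{R} holds by Lemma~\ref{lem:special}, and \eqref{S} holds because both vectors $g_m$ are constant. The next priors again have $|y|\le\alpha s$.

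Starting from $q=\mu$ and $k=0$, we obtain a random sequence of incentive compatible stages in a compact set. The average of the distributions of the first $n$ stages integrates each $\partial f$ to $O(1/n)$. Any weak limit point is thus a stationary equilibrium. In it the sender gets $1$ and the receiver gets at least $\min_D2y_D^2>(\alpha s)^2$.

Finally, multiply $u_R$ by $(\alpha s)^{-2}$ and leave $u_S$ unchanged. This does not affect the set of stationary equilibria, and it gives case (2). Lemma~\ref{lem:machine} and Hooper's theorem complete the proof.\qed

\begin{remark}\label{rem:infinite}
Let $R$ send $(x,0)$ to $(2x,0)$ for $x\in[1,\frac32]$, and to $(\frac23x,0)$ for $x\in[\frac32,3]$. This is a version of the map used by \citet{kari96}. It has infinite paths. It has no cycle, because no positive power of $2$ is a power of $3$. By Steps 3 and 4, the associated game has a positive equilibrium payoff, while every stationary equilibrium with finitely many promises has payoff $(0,0)$.
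\end{remark}

\subsection{Proof of Theorem~\ref{th:general}}

Define $T$, $K$ and $V$ using only pairs of starting states in the same cyclic class. Then $T<\infty$, because $Q^d$ is irreducible and aperiodic on each class. If $\zeta$ satisfies (a) and (b), then (a) with $f=q\cdot v$ gives
\begin{equation}\label{eq:types}
e_S(\zeta)=\int\sum_m\lambda_m\,p_m\cdot g_m\,d\zeta\le\sum_\theta b(\theta)J_\theta(\zeta),
\end{equation}
with equality if and only if (c) holds.

\textbf{Sufficiency.} Fix $i$ and repeat the construction of Lemma~\ref{lem:sufficiency} for $\zeta_i$, with $N$ a multiple of $d$. Draw the first stage of a plan conditionally on date $1$, and later stages conditionally on their date, prior and promise. By (a), the date is uniform under $\zeta_i$, and the stage in period $n$ has distribution $\zeta_i$ conditioned on $k\equiv n$. For type $\theta$, use the taxes $\max_{\omega\in\theta_k}g_m(\omega)$. Choose finitely many plans and weights that reproduce both $e(\zeta_i)$ and the average taxes $(J_\theta(\zeta_i))_\theta$. The receiver uses quotas as before.

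A type with $b_i(\theta)>0$ draws $\xi_1$ from the plan's initial prior conditioned on $\theta$, and couples it with the true chain. By (b), she sends each message with conditional probability $\lambda_mp_m(\theta_k)/q(\theta_k)=\lambda_m$, whatever her type. So messages reveal nothing about $\theta$. If $\theta$ has distribution $b_i$, each block therefore has its reference distribution given all earlier messages. The estimates for the payoff and for the receiver's deviations then hold unchanged.

For every type, \eqref{eq:onestep} holds with her own taxes. If $b_i(\theta)>0$, then by (c) it is an equality in the reference play conditioned on $\theta$. Up to an arbitrarily small error, type $\theta$ can thus get at most $J_\theta(\zeta_i)$, and she gets this amount by conforming when $b_i(\theta)>0$.

Precede this play by a fixed number of periods, a multiple of $d$, in which the sender spells out an index $i$. The receiver treats any unassigned string as the first index. Type $\theta$ chooses $i$ with probability $\eta_ib_i(\theta)/\mu(\theta)$, so index $i$ has probability $\eta_i$ and induces the belief $b_i$. Up to a small error, type $\theta$ gets $G_\theta$ by conforming and at most $G_\theta$ by deviating. The initial periods have vanishing weight as $\delta\to1$. Hence $e\in\UU$.

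\textbf{Necessity.} Let $e\in\UU$ and $\epsilon<1/2$, and take a profile as in the definition of $\UU$. The receiver's beliefs $b_n$ about the type, given $h_n$, form a bounded martingale. Choose $n_0$ with $\EE\|b_n-b_{n_0}\|_1\le\epsilon$ for all $n\ge n_0$. Then choose $\delta$ for which the profile has the required properties and $(1-\delta)n_0\le\epsilon$.

Define $W$, $\tilde g_m$ and $z(h)$ as in Lemma~\ref{lem:necessity}, but normalize each class separately. That is, for $h$ of length $n-1$, put $c_\theta(h)=\min_{\theta_n}W(h)$ and $v(h)=W(h)-c_\theta(h)$ on $\theta_n$. Coupling gives $v(h)\in V$. On $\theta_n$,
\begin{equation}\label{eq:class}
g_m=\tilde g_m+(1-\delta)Qw_m+c_\theta(h)-\delta c_\theta(hm)\le(1-\delta)K+c_\theta(h)-\delta c_\theta(hm).
\end{equation}

For each $h$ of length $n_0-1$ and positive probability, let $b^h$ be the belief about the type. Let $\zeta^h$ be the distribution of $(n\bmod d,\,z(h_n))$ given $h$, mixed over $n\ge n_0$ with weights $(1-\delta)\delta^{n-n_0}$. Put $G_\theta=(1-\delta)c_\theta(\emptyset)$, so that $|G_\theta|\le\|u\|$. Telescoping \eqref{eq:class} gives
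\[
J_\theta(\zeta^h)\le(1-\delta)\big(K+c_\theta(h)\big)\le G_\theta+O(\epsilon).
\]
The second inequality holds because type $\theta$ can begin by sending $h$. Also,
\[
\sum_\theta\mu(\theta)G_\theta\le(1-\delta)\mu\cdot W(\emptyset)\le e_S+2\epsilon .
\]

Each $\zeta^h$ satisfies (a) up to $2\epsilon\|f\|_\infty$. Averaging over $h$, the mean of $b^h$ is $(\mu(\theta))_\theta$ and the mean of $e(\zeta^h)$ is $e+O(\epsilon)$. By the receiver's equilibrium condition and the choice of $n_0$, the mean of
\[
\int\Big[r_R(z)+\sum_m\lambda_m\sum_\theta|p_m(\theta_k)-b^h(\theta)|\Big]d\zeta^h
\]
is $O(\epsilon)$.

All these quantities are continuous in $(b^h,\zeta^h)$, which lies in a fixed compact metric space. Let $\epsilon\to0$ along a sequence on which $G$ and the distribution of $(b^h,\zeta^h)$ converge. In the limit we obtain a random pair $(b,\zeta)$ that almost surely satisfies (a), (b) and $J(\zeta)\le G$. (For (a), a countable dense set of functions $f$ suffices.) Moreover, $\EE\,b(\theta)=\mu(\theta)$ and $\EE\,e(\zeta)=e$. By \eqref{eq:types},
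\[
e_S\le\EE\sum_\theta b(\theta)J_\theta(\zeta)\le\sum_\theta\mu(\theta)G_\theta\le e_S .
\]
So, almost surely, (c) holds and $J_\theta(\zeta)=G_\theta$ whenever $b(\theta)>0$. Carath\'eodory's theorem, applied to $(b,e(\zeta))$, gives the required finite family.\qed

\end{document}
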